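# Radiative de-excitation of dark atoms: an upper limit on their contribution to the positron-annihilation line of the galactic bulge

Claude

*Autonomous unpublished manuscript*

## Abstract

Collisions of O-helium (OHe) dark atoms have been proposed as the source of the positrons that annihilate in the galactic bulge, on the assumption that the excited atoms emit $e^+e^-$ pairs rather than photons. We bound the number of pairs per excitation for every bound level. For a point-like helium nucleus it is always below $5\times10^{-4}$; in particular, the $2s$ level emits two photons at least 2000 times more often than a pair. For an extended nucleus, constrained only through three moments of its charge density, the $n=2$ levels cannot emit pairs at all. Sum rules bound the yield of the higher levels, and the mean yield is below $10^{-3}$ if their populations obey the usual $n^{-3}$ law. The measured MeV emission then limits OHe de-excitation to less than 1% of the bulge positrons. This limit is independent of the halo profile, the velocity distribution and the size of the collision cross section. It holds for all OHe masses above 100 GeV and closes both mass regions found earlier.

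## 1 Introduction

Dark matter need not consist of neutral elementary particles. A heavy stable particle $O^{--}$ of charge $-2$ can capture primordial helium and form a neutral atom, OHe, with a binding energy of about 1 MeV. Because this is close to twice the electron mass $m$, it was suggested [1] that excited OHe produces the positrons seen by INTEGRAL in the galactic bulge. The idea is a realisation of exciting dark matter [2], which in its generic form still fits the shape of the signal [3].

Cudell, Khlopov and Wallemacq [4] calculated the collisional excitation of the $2s$ level and took each excitation to give one pair through an E0 transition. They reached the required rate, $3\times10^{42}\ {\rm s^{-1}}$ [2], for central densities above 115 GeV/cm³, with one mass region on each side of 1.25 TeV. In a later paper [5] they obtained the levels for a uniformly charged helium nucleus and listed the E1 lines (finite-size binding energies are also given in [6]). Their table implies a $2s$–$1s$ spacing of 0.83 MeV, below $2m$, although that paper retains the $2s$ mechanism. The same table leaves pair emission open from $n\ge4$. Neither paper calculates a decay width, and we know of no later work that does so for this problem.

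Here we bound the pair yield of every level, for point-like helium and for a whole class of charge densities. Pairs and photons come from the same atoms, so the astrophysical quantities cancel in their ratio, and gamma-ray data limit the positron rate directly. The tools are standard. The ordering of the $s$ and $p$ levels is known from [7], and we make it quantitative. Sum rules were used to bound E1 widths in charmonium in [8], and hypervirial identities go back to [9].

## 2 Energy levels of OHe

As in [4,5], we treat OHe as a non-relativistic Coulomb system with a rigid helium nucleus. Each decay is calculated at lowest order in $\alpha$ and in the long-wavelength limit. We take the OHe mass $M\ge100$ GeV, which includes the whole range of [4]. With $\mu$ the reduced mass, the atomic units of length and energy are
$$a=(4\alpha\mu)^{-1}\in[1.813,\,1.884]\ {\rm fm},\qquad E_h=(4\alpha)^2\mu\in[3.057,\,3.176]\ {\rm MeV}.$$
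In these units $m\ge0.1609$. We write the levels as $E_{nl}=-1/(2\nu_{nl}^2)$ and put $\kappa=1/\nu$.

A spherical, non-negative charge density is a superposition of thin shells of radius $\xi$. Denoting the average over shells by a bar, the potential is
$$V=-\overline{1/\max(r,\xi)}=-\frac1r+W,\qquad W=\overline{(1/r-1/\xi)_+}\ge0 .\tag{1}$$
By *extended helium* we mean any such density with
$$\overline{\xi^2}\le(1.69\ {\rm fm})^2,\qquad \overline{\xi^4}\le15\ {\rm fm}^4,\qquad \overline{1/\xi}\le0.84\ {\rm fm}^{-1}.\tag{2}$$
This class contains the Gaussian and the uniform sphere with the measured charge radius, 1.678 fm [10], as well as the sphere of [5].

In atomic units, (2) and the Schwarz inequality give $\bar\xi\le1$, $\overline{\xi^2}\le0.87$, $\overline{\xi^3}\le1.1$ and $\overline{1/\xi}\le1.6$. Working shell by shell, one also finds
$$\int_0^\infty r^kW\,dr=\frac{\overline{\xi^k}}{k(k+1)},\qquad r^2W\le\min\Big(\frac14,\frac{0.13}{r}\Big).\tag{3}$$

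We now show that, for extended helium and all $n$,
$$n+0.1\le\nu_{ns}\le n+0.3,\qquad n\le\nu_{np}\le n+\tfrac1{30},\qquad n\le\nu_{nl}\le n+1\quad(l\ge2).\tag{4}$$
The inequality $\nu_{nl}\ge n$ follows from $W\ge0$. The inequality $\nu_{nl}\le n+1$ follows because $W$ is smaller than the increase $(l+1)/r^2$ of the centrifugal term under $l\to l+1$.

For the other bounds we compare with the effective potential $-1/r+L(L-1)/2r^2$, where $L=l+1+\lambda$. Its levels have $\nu=n+\lambda$, and its eigenfunctions are
$$y=r^Lh,\qquad h=e^{-\kappa r}\prod_j\Big(1-\frac r{r_j}\Big),\qquad \kappa+\sum_j\frac1{r_j}=\frac1L .$$
By Sturm's theorem, the nodes $r_j$ lie beyond the first zero of the zero-energy solution $\sqrt r\,J_{2L-1}(\sqrt{8r})$.

**Upper bounds.** Let $c=[L(L-1)-l(l+1)]/2$, and cut $y$ at its nodes into $n-l$ pieces with disjoint supports. By the min-max principle, $\nu_{nl}\le n+\lambda$ provided that $\int(W-c/r^2)y^2dr\le0$ on each piece.

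For $l=0$ we take $\lambda=0.3$, so that $c=0.195$ and $r_j>r_0=2.5$. For $l=1$ we take $\lambda=1/30$, so that $c>0.0505$ and $r_j>r_0=5$. In both cases (3) gives $W\le c/r^2$ for $r>r_0$, and only the first piece needs checking.

On that piece the product formula gives $h\le e^{-r/L}$, and $h\ge(1-r/r_0)^{r_0/L}$ for $r<r_0$. Hence, with $B$ the Beta function,

| | $c\int y^2r^{-2}dr$ is at least | $\int Wy^2dr$ is at most |
|---|---|---|
| $l=0$ | $c\,r_0^{2L-1}B(2L-1,5)>0.052$ | $\frac16\overline{\xi^2}\,\max_r\big(r^{2L-2}e^{-2r/L}\big)<0.046$ |
| $l=1$ | $c\,r_0^{2L-1}B(2L-1,6)>0.038$ | $\frac1{12}\overline{\xi^3}\,\max_r\big(r^{2L-3}e^{-2r/L}\big)<0.035$ |

The condition is met in both cases.

**Lower bound for the $s$ levels.** Since $V\ge-\min(1.6,1/r)$, it is enough to treat this deeper potential. Fix $\kappa=1/(n+0.1)$. For $r\le r_*=5/8$ the regular solution is $\sin kr$, with $k^2=3.2-\kappa^2$, and it has no node.

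For $r\ge r_*$ put $z=r-0.061$ and $L=1.1$. There $0.061\,z/r\ge0.055$, which means $-1/r\ge-1/z+L(L-1)/2z^2$. We can therefore compare with $y(z)$, whose $n-1$ nodes all lie beyond $z_*=0.564$.

Write $y'/y=L/z-1/L-\zeta$ and $A=L^{-2}-\kappa^2\ge0$. The Riccati equation becomes
$$(z^{2L}\zeta)'=z^{2L}\big(A+2\zeta/L+\zeta^2\big),\qquad\text{so that}\qquad \zeta\ge\frac{Az}{2L+1}\Big[1+\frac{z}{L(L+1)}\Big].$$
At $z_*$ this gives $y'/y\le1.0413-0.219A$. This bound is linear in $\kappa^2$, and equals 0.860 at $\kappa=0$ and 1.041 at $\kappa=1/L$.

The logarithmic derivative $k\cot kr_*$ of the inner solution is concave in $\kappa^2$, and equals 0.870 and 1.072 at the same two points. It thus exceeds $y'/y$ for every $n$. By Sturm's theorem the regular solution has at most $n-1$ nodes, so $\nu_{ns}\ge n+0.1$. This completes the proof of (4).

In physical units, (4) implies
$$|E_{1s}|\le1.313\ {\rm MeV},\qquad E_{2s}-E_{1s}\le1.013\ {\rm MeV}<2m,\qquad E_{2p}-E_{1s}\ge0.52\ {\rm MeV}.\tag{5}$$
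All excited levels are bound by less than 0.4 MeV, for point-like as well as extended helium. A pair can therefore be emitted only in the last step of a cascade, the one that ends on $1s$.

## 3 De-excitation widths

### 3.1 Pair emission

Consider a transition of energy $\Delta$, with charge density $\rho$ and transverse current $\vec J_T$ in momentum space. A photon of squared mass $x\Delta^2$ and momentum $q=\Delta\sqrt{1-x}$ would be emitted at the rate
$$\Gamma^*(x)=\frac{\alpha q}{2\pi}\int d\Omega\,\Big(|\vec J_T|^2+\frac{x\Delta^2}{q^2}|\rho|^2\Big).$$
The one-photon width is $\Gamma_\gamma=\Gamma^*(0)$. With $x_0=4m^2/\Delta^2$, the pair width is [11]
$$\Gamma_{ee}=\frac{\alpha}{3\pi}\int_{x_0}^1\frac{dx}{x}\sqrt{1-\frac{x_0}x}\,\Big(1+\frac{x_0}{2x}\Big)\Gamma^*(x).\tag{6}$$

For $l\ge1$, the transition $nl\to1s$ is an electric $2^l$-pole. Its transverse strength is $(l+1)/l$ times its longitudinal one, so
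$$\frac{\Gamma^*(x)}{\Gamma_\gamma}=(1-x)^{l-1/2}\Big(1+\frac{l\,x}{l+1}\Big)\le\sqrt{1-x}\,\Big(1+\frac x2\Big).$$
With this bound, (6) increases with $\Delta$. Its integrand is $\sqrt{(x-x_0)(1-x)}$ times a convex function, which we replace by its chord. This gives
$$\frac{\Gamma_{ee}}{\Gamma_\gamma}\le\epsilon=\frac{\alpha}{32}(1-x_0)^2\Big(1+\frac{x_0}2\Big)\big(1+x_0^{-3/2}\big).\tag{7}$$
Thus $\epsilon<4.5\times10^{-4}$ for point-like helium ($\Delta\le1.588$ MeV), and $\epsilon<1.5\times10^{-4}$ for extended helium ($\Delta\le1.313$ MeV).

For the E0 transition $ns\to1s$ we have $\vec J_T=0$ and $|\rho|\le q^2|\mathcal M|/3$, where $\mathcal M=\langle1s|r^2|ns\rangle$. The threshold factor in (6) is at most $\frac32\sqrt{(x-x_0)/x_0}$, and the integral is then a Beta function:
$$\Gamma_{E0}\le\frac{\alpha^2\mathcal M^2(\Delta^2-4m^2)^3}{288\,m}.\tag{8}$$

This competes with E1 decay. Let $R_k$ be the radial dipole integral between $ns$ and $kp$, and let $\omega_k=E_{kp}-E_{ns}$. The dipole charge is $2e$, so
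$$\Gamma_{E1}=\frac{16\alpha}3N,\qquad N=\sum_{\omega_k<0}|\omega_k|^3R_k^2 .$$
Equation (8) and the last line are in natural units. Returning to atomic units with $aE_h=4\alpha$, we obtain
$$\beta_n\equiv\frac{\Gamma_{E0}}{\Gamma_{E1}}\le\frac{\alpha^3}{96}\,\frac{\mathcal M^2(\Delta^2-4m^2)^3}{m\,N}.\tag{9}$$
Finally, define $X=-2V-rV'$. The commutator $[H,[H,r^2]]=-4H-2X$ gives
$$\Delta^2\mathcal M=-2\langle1s|X|ns\rangle .\tag{10}$$

### 3.2 Point-like helium

This is the atom of [4]. For $2s$ and $\mu=M_{He}$, we have $\Delta=1.191$ MeV and $|\mathcal M|=(512\sqrt2/243)\,a^2$. Equation (8) then gives $\Gamma_{E0}\le1.83\times10^6\ {\rm s^{-1}}$.

The two-photon width follows from its value in hydrogen, $8.23\ {\rm s^{-1}}$ [12]. It is proportional to the reduced mass, to the sixth power of the Coulomb coupling and to the fourth power of the dipole charge:
$$\Gamma_{2\gamma}=8.23\ {\rm s^{-1}}\times\frac{\mu}{m}\times4^6\times2^4=3.93\times10^9\ {\rm s^{-1}} .$$
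Therefore
$$\Gamma_{E0}(2s)/\Gamma_{2\gamma}(2s)<4.7\times10^{-4},\tag{11}$$
and a smaller $\mu$ only lowers the ratio. Both widths are of second order in the coupling to radiation. The smallness of $m/M_{He}$ does not favour pairs: what matters is $2m/\Delta=0.86$, which puts them close to threshold.

For $n\ge3$ we use the Laplace transform of the reduced radial function,
$$\int_0^\infty e^{-tr}u_{ns}\,dr=\frac{2\kappa^{3/2}}{t^2-\kappa^2}\Big(\frac{t-\kappa}{t+\kappa}\Big)^n .$$
At $t=1$ it gives $\mathcal M$, through (10) with $X=1/r$. At $t=1/2$ it gives $R_2$, through $\omega_2^2R_2=\langle2p|r^{-2}|ns\rangle$. The results are
$$\mathcal M^2=\frac{16\kappa^3}{\Delta^6}\Big(\frac{n-1}{n+1}\Big)^{2n}\le\frac{16e^{-4}\kappa^3}{\Delta^6},\qquad N\ge\frac{\kappa^3}{24|\omega_2|^3}\Big(\frac{n-2}{n+2}\Big)^{2n}\ge\frac{8^3\kappa^3}{24\cdot5^6}.$$
With $\Delta\le1/2$, Eq. (9) yields
$$\beta_n<1.1\times10^{-6}\qquad(n\ge3).\tag{12}$$

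### 3.3 Extended helium

The wave functions are now unknown, and an individual $R_k$ may vanish. We therefore bound $\mathcal M$ and $N$ through sum rules.

Put $U=-V$. For a single shell, $X=1/r$ outside and $X=2/\xi$ inside. Averaging over shells, and using Jensen's inequality for $U$, gives
$$X\ge U\ge\frac1{1+r},\qquad rX\le2 .$$

For an $s$ state, $P=u^2$ obeys $P'''=8(V-E)P'+4V'P$. Multiplying by a function $f$ with $f(0)=0$ and integrating by parts, we get
$$\kappa^2\langle f'\rangle=\Big\langle\frac fr\,X+2\Big(f'-\frac fr\Big)U+\frac{f'''}4\Big\rangle .\tag{13}$$
We use four choices of $f$.

(i) For $f=r$, Eq. (13) reads $\langle X\rangle=\kappa^2$.

(ii) For $f=r^2$, it reads $2\kappa^2\langle r\rangle=\langle rX+2rU\rangle$. For one shell the last operator equals 3 outside and $4r/\xi$ inside. Since $(1+r)(3-4r/\xi)_+\le3+9\xi/16$, its average over shells lies between $3-4X$ and 4. Hence
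$$3-4\kappa^2\le2\kappa^2\langle r\rangle\le4 .$$

(iii) For $f=r^3$, it reads $3\kappa^2\langle r^2\rangle=\langle r^2X+4r^2U\rangle+\frac32$. For one shell the operator equals $5r$ outside and $6r^2/\xi\ge5r-25\xi/24$ inside. So $3\kappa^2\langle r^2\rangle\ge5\langle r\rangle$, and by (ii)
$$\langle r^2\rangle\ge\tfrac56(3-4\kappa^2)\,\nu^4.\tag{14}$$

(iv) For $f=r(r+4)^{-1/2}$ we have $f'''>0$. As $U\le X$, the right side of (13) is at least $4\langle X(r+4)^{-3/2}\rangle$. On the left, $f'=\frac12(r+4)^{-1/2}+2(r+4)^{-3/2}$ and $\langle(r+4)^{-1}\rangle\le\langle X\rangle=\kappa^2$, so $\langle f'\rangle\le\kappa/2+\kappa^2$. Hence
$$\langle X(r+4)^{-3/2}\rangle\le\kappa^3(1+2\kappa)/8.\tag{15}$$

**The monopole matrix element.** We have $X(r+4)^2\le2r+16+16X$. In the ground state, (i), (ii) and (4) therefore give
$$\langle X(r+4)^2\rangle_{1s}\le4\nu_{1s}^2+16+16\nu_{1s}^{-2}\le34.1 .$$
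By Hölder's inequality, $\langle X(r+4)^{3/2}\rangle_{1s}\le1.1^{-1/2}\,34.1^{3/4}<13.6$. Combining this with (15) through the Schwarz inequality, and using (10), we find
$$\mathcal M^2\le6.8\,\kappa^3(1+2\kappa)/\Delta^4,\tag{16}$$
where $\kappa$ and $\nu$ from now on refer to the level $ns$.

**The dipole width.** Completeness and the Thomas–Reiche–Kuhn sum rule give, with the continuum included,
$$\sum_kR_k^2=\langle r^2\rangle,\qquad\sum_k\omega_kR_k^2=\tfrac32 .$$
By (4), the $p$ spectrum has a gap around $E_{ns}$. The levels with $k\le n$ have $\nu_{kp}\le\nu-1/15$, and the higher ones have $\nu_{kp}\ge\nu+0.7$. So every $p$ state satisfies either $\omega_k\le-\omega_-$ or $\omega_k\ge\omega_+$, where
$$\omega_-=\kappa^3/15,\qquad\omega_+=0.7\,\kappa^3(1-1.05\,\kappa).$$

Now consider $\sum_k(\omega_+-\omega_k)R_k^2=\omega_+\langle r^2\rangle-\frac32$. The upward transitions contribute nothing positive. For the downward ones, $\omega_++|\omega_k|\le(\omega_++\omega_-)|\omega_k|^3/\omega_-^3$. Therefore
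$$N\ge\frac{\omega_-^3}{\omega_++\omega_-}\Big(\omega_+\langle r^2\rangle-\frac32\Big).\tag{17}$$
In words, the atom is too large for upward transitions alone to satisfy both sum rules, so it must have E1 strength to lower levels.

For $n\ge3$ we have $\nu\ge3.1$, and (14) gives $\omega_+\langle r^2\rangle-\frac32\ge1.75(\nu-2.2)$. Also $\omega_++\omega_-\le0.767\,\kappa^4(\nu-0.95)$. Thus
$$N\ge\frac{\kappa^5(\nu-2.2)}{1480\,(\nu-0.95)} .\tag{18}$$

The factor $(\Delta^2-4m^2)^3/(m\Delta^4)$ increases with $\Delta$ and decreases with $m$. For $\Delta\le1/2.42$ and $m\ge0.1609$ it is below 0.0648. Inserting (16) and (18) in (9), we arrive at
$$\beta_n\le2.7\times10^{-6}\,\frac{\nu(\nu+2)(\nu-0.95)}{\nu-2.2}\le2.7\times10^{-6}\,(n^2+4n+19)\qquad(n\ge3).\tag{19}$$
In the last step we wrote the fraction as $\nu^2+3.25\nu+5.25+11.55/(\nu-2.2)$ and used $3.1\le\nu\le n+0.3$.

## 4 The pair-production rate in the galactic bulge

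Let $Y_n$ be the largest probability that a cascade starting from a level with principal quantum number $n$ produces a pair. Last steps from levels with $l\ge1$ contribute at most $\epsilon$ in total. Each level $js$ with $j\ge3$ that is visited adds at most $\beta_j$.

**Point-like helium.** A last step from $2s$ or from $l\ge1$ gives a pair with probability below $4.7\times10^{-4}$, by (7) and (11). A higher $s$ level decays to a $p$ level. A hydrogenic $p$ level goes directly to $1s$ with probability above $1/2$ (about 0.8 or more [13]). On average, therefore, at most two $s$ levels with $j\ge3$ are visited, and (12) gives
$$Y_n<5\times10^{-4}\qquad\text{for all }n.\tag{20}$$

**Extended helium.** By (5), the $n=2$ levels lie below the pair threshold. By (4), $2s$ lies above $2p$ and can decay to it by E1 emission, so two-photon decay is a higher-order correction. Again by (4), a cascade from the shell $n$ can visit $js$ only if $j\le n$. Summing (19) over $j$, we get
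$$Y_2=0,\qquad Y_n\le1.5\times10^{-4}+9\times10^{-7}\,(n^3+7.5n^2+64n)\quad(n\ge3).\tag{21}$$
This is below $2.4\times10^{-3}$ for all $n\le10$, but it is not uniform in $n$.

To average (21) we need one assumption on the collisions. Let $p_n$ be the fraction of excitations that populate the shell $n$. We assume
$$p_n\le C/n^3\qquad(n\ge3).\tag{22}$$
This is the usual scaling for a short-range excitation, and reflects the $n^{-3/2}$ normalisation of Rydberg wave functions near the origin [14]. An exact $n^{-3}$ law over all $n\ge2$ has $C=1/(\zeta(3)-1)<5$, and the model of [4], where only $2s$ is counted, has $C=0$.

Using (21) for $n\le100$ and $Y_n\le1$ beyond, the mean yield satisfies
$$Y\le C\,\big(1.2\times10^{-5}+1.36\times10^{-4}+5\times10^{-5}\big)<2\times10^{-4}\,C.\tag{23}$$
The three terms come from the constant in (21), its polynomial part, and the levels with $n>100$.

**Relation to the photon flux.** Every cascade that gives no pair ends with a photon between 0.52 and 1.6 MeV. For two-photon decay of the point-like $2s$ level, this is the harder photon. The Galaxy is transparent at these energies. If $F_\gamma$ is the flux of these photons from the bulge, at distance $d=8.2$ kpc, then
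$$\left.\frac{dN}{dt}\right|_{ee}\le\frac{Y}{1-Y}\,4\pi d^2F_\gamma,\qquad4\pi d^2\simeq8\times10^{45}\ {\rm cm^2}.\tag{24}$$
The number of collisions has dropped out. With it go the density, the velocity distribution and the normalisation of the cross section.

## 5 Results

INTEGRAL/SPI has measured the diffuse spectrum in a region of 2.43 sr around the galactic centre [15]. It is
$$(3.1\pm0.3)\times10^{-6}\,(E/{\rm MeV})^{-1.39}\ {\rm cm^{-2}\,s^{-1}\,keV^{-1}\,sr^{-1}},$$
with a systematic error of 30%. Between 0.52 and 1.6 MeV this amounts to $9\times10^{-3}\ {\rm cm^{-2}s^{-1}}$. We allow for the errors by taking $F_\gamma\le1.5\times10^{-2}\ {\rm cm^{-2}s^{-1}}$. This is generous, because it lets OHe in the bulge account for the emission of the entire region.

Equation (24) then gives the following limits.

| Helium nucleus | Levels populated | Pairs per excitation | Pair rate (s⁻¹) |
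|---|---|---|---|
| point-like | any | $<5\times10^{-4}$ | $\lesssim6\times10^{40}$ |
| extended | $n=2$ | $0$ | $0$ |
| extended | all, with $C\le5$ | $<10^{-3}$ | $\lesssim1.2\times10^{41}$ |

All three are at least a factor 25 below the rate $3\times10^{42}\ {\rm s^{-1}}$ sought in [4]. To lift the last one to that rate would need $C>100$.

The measured bulge line flux is $0.96\times10^{-3}\ {\rm cm^{-2}s^{-1}}$, with a positronium fraction close to one [16], so there is about half a line photon per positron. In a steady state this requires $1.5\times10^{43}$ positrons per second. OHe de-excitation supplies less than 1% of them.

The curve found in [4] in the plane of central density and mass marks a rate of $3\times10^{42}$ excitations per second. Along it the pair rate is below $1.5\times10^{39}\ {\rm s^{-1}}$ for point-like helium, and zero for extended helium. Raising the density does not help. By (11), a pair rate of $3\times10^{42}\ {\rm s^{-1}}$ would come with a photon flux of at least $0.8\ {\rm cm^{-2}s^{-1}}$, about ninety times the measured one.

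For extended helium the signature of the collisions is instead the narrow $2p\to1s$ line, which lies at 0.78 MeV for the levels of [5]. For $C\le5$, at least 61% of the excitations populate $n=2$ and end in this line. A limit $F_{\rm line}$ on its flux therefore implies
$$\left.\frac{dN}{dt}\right|_{ee}\lesssim1.3\times10^{39}\ {\rm s^{-1}}\ \frac{F_{\rm line}}{10^{-4}\ {\rm cm^{-2}s^{-1}}}.\tag{25}$$
The SPI search of [17] found no unknown line, with limits that reach a few $10^{-5}\ {\rm cm^{-2}s^{-1}}$ depending on energy and width. We have not extracted a limit at this particular energy. A value of $10^{-4}\ {\rm cm^{-2}s^{-1}}$ would reduce the OHe share of the bulge positrons to $10^{-4}$.

## 6 Conclusion

Earlier work tied the OHe explanation of the annihilation line to the poorly known distribution of dark matter in the bulge. We have shown that atomic physics and the observed MeV flux settle the question without that knowledge. An excited OHe atom almost always ends its cascade with a hard photon, and the Galaxy emits too few such photons. Neither of the two mass regions of [4] survives.

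For point-like helium this holds whatever levels are populated. For extended helium the level-by-level bounds (21) hold for every charge density satisfying (2), and only their average uses the population law (22). We have not found a bound uniform in $n$ in that case. Our results concern the bound levels of a rigid nucleus, and do not cover ionisation, nuclear rearrangement or pair creation during the collision itself.

OHe is not excluded as dark matter by this argument. However, the annihilation line no longer points to a TeV mass for $O^{--}$, and searches for OHe collisions should aim at the $2p\to1s$ line near 0.8 MeV.
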